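# A short proof of Höring's product theorems for split tangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höring proved that a rationally connected manifold with $T_X=V_1\oplus V_2$ is a product if one summand is integrable. His proof rests on the Bogomolov–McQuillan theorem and on global stability for foliations. We give a short proof from textbook results that uses neither and needs no integrability hypothesis. The same extension lemma gives his theorem on uniruled fourfolds, in every dimension and without Mori theory.

## 1. Introduction

Throughout, $X$ is a connected complex projective manifold with a splitting $T_X=V_1\oplus V_2$ into holomorphic subbundles of positive rank. A product decomposition $Y_1\times Y_2$ of $X$, or of a covering of $X$, is *compatible* if it identifies $V_j$ with $\mathrm{pr}_j^*T_{Y_j}$ for $j=1,2$.

**Theorem A.** *If $X$ is rationally connected, then $V_1$ and $V_2$ are integrable and $X$ is a compatible product of two projective manifolds.*

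This contains Höring's product theorem [H07, Theorem 1.4], which assumes that one summand is integrable. It is our main target, and its proof occupies Sections 2 and 3. Section 4 treats the other product theorem of [H07].

**Theorem B.** *If $V_1$ and $V_2$ are integrable, then the universal cover of $X$ is a compatible product.*

The case of a uniruled fourfold with summands of rank two is [H07, Theorem 1.5].

### Previous proofs

Höring starts from the Bogomolov–McQuillan theorem [BM], which supplies one rationally connected leaf. The simplified proof of that theorem in [KST] still uses positive characteristic and the Graber–Harris–Starr theorem. He then applies global stability on Kähler manifolds, Holmann's theorem on leaf spaces and deformation invariance of rational connectedness to obtain a submersion. A separate argument with Ehresmann connections trivialises it. For fourfolds he uses the classification of extremal contractions and the theorem of Brunella–Pereira–Touzet [BPT].

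In 2026 Höring removed the integrability hypothesis for Fano manifolds [H26]. The preprint [O1] removed it for all rationally connected manifolds, and obtains the product by citing [H07]. The preprint [O2] proves Theorem B for compact Kähler manifolds, as conjectured by Beauville [B]. Combining [O1] and [O2] gives a second, longer proof of Theorem A.

### What is new

The statements are therefore known. What is new is the following three simplifications.

1. **Extension.** We use the Cauchy–Kovalevskaya theorem twice: to construct a map near a curve, and to remove the indeterminacy of its meromorphic extension (Lemma 2). This replaces the formal completion, section count and blow-up analysis of [O1], and the analysis of graph fibres in [O2].
2. **Leaves.** We find a very free rational curve inside *every* leaf, and conclude directly that every leaf is compact and simply connected. Local Reeb stability then gives the product. None of the results listed above as ingredients of Höring's proof is needed, nor is Theorem B.
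3. **Globalisation.** For Theorem B we extend from the diagonal of a bidisc, rather than from its axes, and continue a single map $m(x,y)$. This removes the polydisc boxes, the two grid constructions and the continuation of an inverse map in [O2].

Several ideas are borrowed, and all are proved here. The statement of Proposition 3 and its use for integrability come from [O1]. Testing the bracket on rational curves goes back to [H07], and the partial connection is Bott's (compare [B]). Hartogs extension of boxes, the annulus of small area and the shrinking-disc estimate come from [O2].

### Tools

Besides the basics of complex and algebraic geometry, Theorem A uses four classical results. Höring's proof also relies on the last two. A map $f:\mathbb P^1\to X$ is *very free* if $f^*T_X$ is ample.

* **Cauchy–Kovalevskaya.** A holomorphic system $\partial_vF=P(F)\partial_uF$ with holomorphic data on $v=v_0$ has a unique local holomorphic solution.
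* **Levi's theorem** [S, Ch. 1]. For $0<r<R$ and $0<\varepsilon<M$, a meromorphic function on the Hartogs figure
$$\{|u|<R,\ |v|<\varepsilon\}\cup\{r<|u|<R,\ |v|<M\}$$
extends meromorphically to $\{|u|<R,\ |v|<M\}$.
* **Rational curves** [K, II.1, II.3, IV.3], [D, Ch. 2, 4]. A projective manifold is rationally connected if and only if it carries a very free curve. It then has one through every point, and it is simply connected. If $H^1(g^*T_X(-1))=0$, the scheme of maps $h:\mathbb P^1\to X$ with $h(0)=g(0)$ is smooth at $g$. Its tangent space consists of the sections of $g^*T_X$ vanishing at $0$.
* **Local Reeb stability** [CL, Ch. IV]. A compact simply connected leaf $L$ of a foliation has arbitrarily small neighbourhoods diffeomorphic to $L\times B$, where $B$ is a transversal ball and the sets $L\times\{b\}$ are leaves.

## 2. Boxes

Let $C$ be a Riemann surface. A holomorphic map $F(s,t)$ from an open subset of $C\times C$ to $X$ is a *box* if
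$$\partial_sF\in V_1,\qquad \partial_tF\in V_2 .$$
This condition is preserved by analytic continuation and by separate changes of the coordinates $s$ and $t$.

Let $P_1,P_2$ be the projections onto $V_1,V_2$, and put $P=P_1-P_2$. On $\mathbb C^2$ we always write
$$s=u+v,\qquad t=u-v .$$
Then $\partial_vF-P\,\partial_uF=2(P_2\partial_sF-P_1\partial_tF)$. Hence $F$ is a box if and only if
$$\partial_vF=P(F)\,\partial_uF. \tag{1}$$

**Lemma 1.** *A holomorphic map to $X$ from an open subset of a line $v=v_0$ extends to a box on a neighbourhood of that subset. The germ of the extension at each point is unique.*

*Proof.* Apply Cauchy–Kovalevskaya to (1) in charts of $X$. The solutions on small bidiscs centred on the line glue by uniqueness. ∎

In particular, a holomorphic map $f(z)$ determines a box $F$ near the diagonal $v=0$ with $F(z,z)=f(z)$. We call it *the box of $f$*.

**Lemma 2.** *Let $f$ be a holomorphic map from a neighbourhood of $\{|z|\le R\}$ to $X$. Suppose that some box on $\{r<|u|<R,\ |v|<M\}$ equals $f$ on $v=0$. Then the box of $f$ extends to $Q=\{|u|<R,\ |v|<M\}$.*

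*Proof.* By Lemma 1, the two boxes glue to a box on a Hartogs figure. Embed $X$ in $\mathbb P^N$ and apply Levi's theorem to the ratios of homogeneous coordinates. We get a meromorphic map $F:Q\dashrightarrow\mathbb P^N$, holomorphic outside a discrete set. Outside that set it takes values in $X$ and is a box, by the identity theorem.

Let $p=(u_0,v_0)$ lie in the discrete set. The restriction of $F$ to the line $v=v_0$ is meromorphic in one variable, so it extends holomorphically across $p$. Lemma 1 extends this restriction to a box $G$ on a ball around $p$. By uniqueness, $F=G$ near the other points of the line in this ball. Hence $F=G$ on the punctured ball, and $F$ is holomorphic at $p$. ∎

**Proposition 3.** *For every $f:\mathbb P^1\to X$ there is a box $F:\mathbb P^1\times\mathbb P^1\to X$ with $F(z,z)=f(z)$.*

*Proof.* Lemma 1, applied in the coordinate $1/z$, defines the box of $f$ on $\{|s|,|t|>R\}$ for some $R$. For every $M>0$ this set contains
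$$\{R+M<|u|<R+M+1,\ |v|<M\}.$$
Apply Lemma 2 and let $M\to\infty$. The box of $f$ extends to $\mathbb C^2=(\mathbb P^1\setminus\{\infty\})^2$.

The same holds with $0$ or $1$ in place of $\infty$. The three resulting open sets cover $\mathbb P^1\times\mathbb P^1$. Their pairwise intersections are connected and meet the diagonal, so the three boxes glue. ∎

## 3. Proof of Theorem A

**Step 1. For every $x\in X$ there is a map $g:\mathbb P^1\to X$ tangent to $V_1$ such that $g(\infty)=x$, $g^*V_1$ is ample and $g^*V_2$ is trivial.**

For local sections $\xi$ of $V_2$ and $\eta$ of $V_1$, put $\nabla_\xi\eta=P_1[\xi,\eta]$. This is $\mathcal O_X$-linear in $\xi$, because $P_1\xi=0$, and it satisfies the Leibniz rule in $\eta$. So it induces a holomorphic connection on $h^*V_1$ for every $h:\mathbb P^1\to X$ tangent to $V_2$. A holomorphic connection on a curve is flat, and $\mathbb P^1$ is simply connected, so $h^*V_1$ is trivial. Symmetrically, $V_2$ is trivial on rational curves tangent to $V_1$.

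Choose a very free $f$ with $f(\infty)=x$, and let $F$ be its box from Proposition 3. Put $g=F(\cdot,\infty)$. Then $g(\infty)=x$ and $g$ is tangent to $V_1$, so $g^*V_2$ is trivial.

The bundle $F^*V_1$ is trivial on every fibre $\{s\}\times\mathbb P^1$. By cohomology and base change it is $\mathrm{pr}_1^*E$ for a bundle $E$ on $\mathbb P^1$. Restricting to $\mathbb P^1\times\{\infty\}$ and to the diagonal gives
$$g^*V_1\cong E\cong f^*V_1 .$$
This is a direct summand of $f^*T_X$, hence ample.

**Step 2. Both summands are integrable.**

The obstruction to integrability of $V_1$ is the bundle map $\bigwedge^2V_1\to V_2$, $\eta\wedge\eta'\mapsto P_2[\eta,\eta']$. Its pullback by $g$ maps a sum of line bundles of positive degree to a trivial bundle, so it is zero. The obstruction therefore vanishes at the arbitrary point $x$. The same argument applies to $V_2$.

**Step 3. Every leaf is compact and simply connected.**

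By symmetry it suffices to treat the $V_1$-leaf $L$ through $x$. Since $H^1(g^*T_X(-1))=0$, the scheme of maps $h$ with $h(0)=g(0)$ is smooth at $g$. By semicontinuity, $g$ has a smooth irreducible Zariski neighbourhood $H$ in this scheme on which $h^*V_1$ is ample and $h^*V_2$ is trivial. For $h\in H$,
$$T_hH=H^0(h^*T_X(-1))=H^0(h^*V_1(-1)),$$
and $h^*V_1(-1)$ is globally generated. So the differential of the evaluation map $e:H\to X$, $h\mapsto h(\infty)$, has image exactly $V_1$ at every point.

Let $Z$ be the Zariski closure of $e(H)$. It is irreducible of dimension $\operatorname{rk}V_1$ and contains $x$. Its tangent space equals $V_1$ at a general point, hence at every smooth point.

In a foliation chart $U$, the transverse coordinates are therefore constant on each irreducible component of $Z\cap U$. Each component thus lies in a plaque, and equals that plaque by dimension. The components are locally finite, so $Z$ is a connected closed submanifold which is a union of plaques. Hence $Z=L$.

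So $L$ is a projective manifold. It contains the curve $g$, and $g^*T_L=g^*V_1$ is ample. Therefore $L$ is rationally connected, and in particular simply connected.

**Step 4. The product.**

Let $q_1:X\to Y_1$ and $q_2:X\to Y_2$ be the maps to the leaf spaces of $V_2$ and $V_1$ respectively. By Step 3, local Reeb stability applies to every leaf. It shows that distinct leaves have disjoint saturated neighbourhoods, so $Y_j$ is Hausdorff. It also shows that small holomorphic transversals are charts of $Y_j$. The transition maps are holonomy maps, hence holomorphic.

Thus $Y_j$ is a compact complex manifold, and $q_j$ is a holomorphic submersion and a smooth fibre bundle with connected fibres. Since $X$ is simply connected, so is $Y_j$.

We have $\ker dq_1=V_2$ and $\ker dq_2=V_1$. So
$$(q_1,q_2):X\to Y_1\times Y_2$$
is a local biholomorphism of compact connected manifolds, hence a covering. Its target is simply connected, so it is an isomorphism. It is compatible by construction, and the factors are projective because they are isomorphic to leaves. This proves Theorem A. ∎

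## 4. Proof of Theorem B

From the preceding sections we use only Lemmas 1 and 2. Assume that both summands are integrable. By Frobenius, $X$ is covered by *product charts* $(a,b)$. These map onto products of two balls and satisfy $V_2=\ker da$ and $V_1=\ker db$. Changes of product charts have the local form $(\varphi(a),\psi(b))$.

Fix a Kähler form $\omega$, with norm $|\xi|^2=\omega(\xi,i\xi)$. The area of a holomorphic curve $f$ is $\int f^*\omega$. Let $\mathbb D$ be the unit disc. We need one more standard fact.

* **Mean value inequality** [MS, Lemma 4.3.1]. There are $\hbar,C_0>0$ such that every holomorphic map $f:\{|z|<\lambda\}\to X$ of area $\alpha<\hbar$ satisfies $\lambda|f'(0)|\le C_0\sqrt\alpha$.

### 4.1. The box of a disc

**Lemma 4.** *For every $A>0$ there is $\delta>0$ such that the box of any $f:\mathbb D\to X$ of area at most $A$ extends to $\{|s|,|t|<\delta\}$.*

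*Proof.* The annuli $\{\lambda<|z|<6\lambda\}$ with $\lambda=6^{-1},\dots,6^{-N}$ are disjoint. On one of them $f$ has area at most $A/N$. If $A/N<\hbar$, the mean value inequality gives
$$\lambda|f'(z)|\le C_0\sqrt{A/N}\qquad\text{for }2\lambda<|z|<5\lambda .$$
The image of this smaller annulus then has diameter at most $20C_0\sqrt{A/N}$.

By compactness of $X$, we can fix $N$, independently of $f$, so large that this image lies in one product chart $(a,b)$. In that chart, $\bigl(a(f(s)),\,b(f(t))\bigr)$ defines a box on $\{3\lambda<|u|<4\lambda,\ |v|<\lambda\}$ which equals $f$ on $v=0$. Lemma 2 gives the assertion with $\delta=6^{-N}$. ∎

**Proposition 5.** *The box of any holomorphic map $f:\mathbb D\to X$ extends to $\mathbb D^2$.*

*Proof.* By exhausting $\mathbb D$ with smaller discs, we may assume that $f$ is holomorphic near $\overline{\mathbb D}$. Let $\Sigma$ be the set of $p\in\mathbb C^2$ such that the germ of the box at the origin continues analytically along the segment $[0,p]$. This set is open, and the continuations define a box $F$ on it. By Lemma 1 it contains the diagonal of $\overline{\mathbb D}^2$.

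*A first bad point.* Suppose $\mathbb D^2\not\subset\Sigma$. Consider the pseudohyperbolic distance
$$\rho(s,t)=\left|\frac{s-t}{1-\bar ts}\right| .$$
On $\overline{\mathbb D}^2$ minus the diagonal it is continuous and positive, and it is less than $1$ exactly at the points of $\mathbb D^2$. So it attains a minimum $c\in(0,1)$ on the compact set $\overline{\mathbb D}^2\setminus\Sigma$, at a point $p\in\mathbb D^2$.

The box $F$ is defined on $\Omega=\{\rho<c\}\subset\mathbb D^2$. By the Schwarz–Pick lemma, $\Omega$ contains $[0,p)$. We will extend $F|_\Omega$ across $p$, contradicting $p\notin\Sigma$.

In each variable separately, $\rho$ is the modulus of an automorphism of $\mathbb D$. Hence $\partial_s\rho$ and $\partial_t\rho$ are nonzero at $p$. After separate affine changes of $s$ and $t$, we may assume that $p=(0,0)$ and
$$\rho-c=\operatorname{Re}(t-s)+O(|s|^2+|t|^2)=-2\operatorname{Re}v+O(|u|^2+|v|^2).$$
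Fix a small $\kappa>0$ and put $R(\tau)=\kappa\sqrt\tau$. For all small $\tau>0$, the disc $\{v=\tau,\ |u|\le R(\tau)\}$ lies in $\Omega$. Let $A(\tau)$ be the area of $F$ on this disc.

*The areas are bounded.* Write $u=re^{i\theta}$ and $C=\max_X\|P\|$. Holomorphy gives $\partial_\theta F=ir\,\partial_rF$, and (1) gives $|\partial_\tau F|\le C|\partial_rF|$. Since $d\omega=0$, Stokes' theorem gives
$$A'(\tau)=\int_0^{2\pi}\omega\bigl(\partial_\tau F+R'\,\partial_rF,\ \partial_\theta F\bigr)\,d\theta\ \ge\ (R'-C)\,R\int_0^{2\pi}|\partial_rF|^2\,d\theta ,$$
where the integrands are evaluated at $r=R(\tau)$. Now $R'(\tau)\to\infty$ as $\tau\to0$. So $A$ is nondecreasing for small $\tau>0$, and stays bounded as $\tau\to0$.

*Crossing $p$.* Apply Lemma 4 to these discs, after translating and rescaling. There is $\delta>0$, independent of $\tau$, such that the germ of $F$ at $(s,t)=(\tau,-\tau)$ extends to a box $G$ on
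$$Q=\{|s-\tau|<\delta\kappa\sqrt\tau,\ \ |t+\tau|<\delta\kappa\sqrt\tau\}.$$
Fix $\tau$ so small that $p\in Q$. Since $\partial\Omega$ is smooth at $p$, there is a neighbourhood $W\subset Q$ of $p$ with $W\cap\Omega$ connected. The segment $\{(\sigma,-\sigma):0<\sigma\le\tau\}$ lies in $Q\cap\Omega$ and enters $W$. By the identity theorem, $G=F$ on $W\cap\Omega$. This is the required extension. ∎

### 4.2. The product structure

Let $Y$ be the universal cover of $X$, with the lifted splitting. In a product chart of $Y$, define
$$m\bigl((a_1,b_1),(a_2,b_2)\bigr)=(a_1,b_2). \tag{2}$$
The germ of $m$ at a diagonal point of $Y\times Y$ does not depend on the chart. We will extend $m$ to $Y\times Y$. Recall that analytic continuation along a path is given by a finite chain of local maps, and that the same chain serves for all uniformly close paths.

**Step 1. For every real-analytic path $\gamma:[0,1]\to Y$, the germ (2) continues along $\sigma\mapsto(\gamma(\sigma),\gamma(0))$.**

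Extend $\gamma$ holomorphically to a thin neighbourhood $U$ of $[0,1]$ biholomorphic to $\mathbb D$. Apply Proposition 5 to its projection to $X$, and lift. This gives a box $F:U\times U\to Y$ with $F(z,z)=\gamma(z)$.

A holomorphic germ that is constant on the plaques of a foliation continues, plaque by plaque, along any path in a leaf. Its value along the path is constant. Fix $\sigma$ and a product chart $(a,b)$ at $F(\sigma,0)$.

* Continue $a$ along $F(\sigma,t)$, with $t$ going from $0$ to $\sigma$. This path lies in a $V_2$-leaf, and we obtain a germ $\hat a$ at $\gamma(\sigma)$.
* Continue $b$ along $F(s,0)$, with $s$ going from $\sigma$ to $0$. This path lies in a $V_1$-leaf, and we obtain a germ $\hat b$ at $\gamma(0)$.

Define a germ at $(\gamma(\sigma),\gamma(0))$ by
$$m_\sigma(x,y)=(a,b)^{-1}\bigl(\hat a(x),\hat b(y)\bigr).$$
A change of chart replaces $a,b,\hat a,\hat b$ by $\varphi\circ a,\ \psi\circ b,\ \varphi\circ\hat a,\ \psi\circ\hat b$, so it does not change $m_\sigma$. For parameters near $\sigma$, the same chart and the same maps $\hat a,\hat b$ serve. Hence $(m_\sigma)$ is an analytic continuation, and $m_0$ is the germ (2).

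**Step 2. The germs (2) extend to a holomorphic map $m:Y\times Y\to Y$.**

We first check that there are enough real-analytic paths. Embed $X\subset\mathbb P^N$ real-analytically in the space of Hermitian matrices. Let $\pi$ be the real-analytic nearest-point retraction of a tubular neighbourhood onto $X$.

The Bernstein polynomials $B_k\gamma$ of a continuous path $\gamma$ in $X$ have the same endpoints as $\gamma$. They depend continuously on $\gamma$ and converge to it, uniformly on compact families of paths. So for large $k$, the path $\pi\circ B_k\gamma$ is real-analytic. It is homotopic to $\gamma$ through the paths $\pi\circ((1-\mu)\gamma+\mu B_k\gamma)$, $0\le\mu\le1$, which are real-analytic if $\gamma$ is.

Apply this to paths and to homotopies, and lift to the simply connected $Y$. Any two points of $Y$ are then joined by a real-analytic path. Any two such paths are homotopic, with fixed endpoints, through real-analytic paths.

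By Step 1 and the monodromy theorem, the germ $m_1$ depends only on the pair $(\gamma(1),\gamma(0))$. Moreover, the endpoints of $\gamma$ can be moved to any nearby points by a small real-analytic perturbation: add a small affine function of $\sigma$ to the projected path, apply $\pi$, and lift. So the germs at nearby pairs are represented by one local map, and together they define $m$.

**Step 3. The product.**

The identities
$$m(x,x)=x,\qquad m(m(x,y),z)=m(x,z)=m(x,m(y,z)) \tag{3}$$
hold for (2), hence everywhere by the identity theorem. They are the axioms of a rectangular band in semigroup theory, and we follow the usual proof that such a band is a product.

Fix $o\in Y$ and put $p_1(x)=m(x,o)$ and $p_2(x)=m(o,x)$. By (3),
$$m(p_1(x),p_2(x))=x, \tag{4}$$
so $\ker dp_1\cap\ker dp_2=0$. We have $dp_1(V_2)=0$ and $dp_2(V_1)=0$ near $o$, hence everywhere. It follows that $\ker dp_1=V_2$ and $\ker dp_2=V_1$. By the constant rank theorem, $Y_1=p_2^{-1}(o)$ and $Y_2=p_1^{-1}(o)$ are submanifolds, of dimensions $\operatorname{rk}V_1$ and $\operatorname{rk}V_2$.

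By (3), $p_j$ maps $Y$ into $Y_j$. By (3) and (4), $p_j$ is the identity on $Y_j$. For $y_1\in Y_1$ and $y_2\in Y_2$, (3) then gives
$$p_j(m(y_1,y_2))=p_j(y_j)=y_j .$$
Together with (4), this shows that $(p_1,p_2):Y\to Y_1\times Y_2$ is a biholomorphism with inverse $m$. It is compatible because $\ker dp_1=V_2$ and $\ker dp_2=V_1$. This proves Theorem B. ∎
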